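\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the order of regular graphs with fixed second largest eigenvalue: a proof by summing cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $v(k,\lambda)$ for the largest order of a connected $k$-regular graph whose second largest eigenvalue does not exceed $\lambda$. Using Hoffman graphs and Ramsey numbers, Yang and Koolen showed that $2k+2\leq v(k,\lambda)\leq 2k+C_1(\lambda)$ for $\lambda\geq1$ and $k>\frac{\lambda^2+4}{4}$. We give a short proof from first principles. Its main step is to add up the cubes of the entries of one positive semidefinite matrix. This step also yields an inequality of Balla and extends it to graphs that are not regular.
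\end{abstract}

\textbf{Keywords} : second largest eigenvalue, Krein condition, Alon--Boppana Theorem, algebraic connectivity

\textbf{AMS classification} : 05C50, 05C35

\section{Introduction}

Consider the connected $k$-regular graphs whose second largest eigenvalue does not exceed $\lambda$, and write $v(k,\lambda)$ for the supremum of their orders. By the Alon--Boppana Theorem \cite{Alon,Nilli}, this number is finite if $\lambda<2\sqrt{k-1}$. Yang and Koolen \cite[Theorem 1.2]{YK} found how it grows with $k$. They stated the following result for integers $\lambda$, and our purpose is to give a simple proof of it.

\begin{theorem}\label{main}
For each real number $\lambda\geq1$ there is a constant $C_1(\lambda)$ with
$$2k+2\leq v(k,\lambda)\leq 2k+C_1(\lambda)$$
for every integer $k>\frac{\lambda^2+4}{4}$. Moreover, $v(k,\lambda)\leq 2k+(2\lambda+1)^3$ if $k\geq\frac12(2\lambda+1)^3$.
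\end{theorem}

The proof in \cite{YK} passes to the complement and uses quasi-cliques, associated Hoffman graphs, a limit theorem for their eigenvalues and Ramsey numbers. Recently, Gupta \cite[Theorem 3.1]{Gupta} derived the bound $v(k,\lambda)\leq 2k+4\lambda^3+6\lambda^2+O_\lambda(1/k)$ from an inequality that Balla \cite{Balla} had obtained by matrix projections in his work on equiangular lines. With Seidel switching and further tools, Gupta \cite[Theorem 5.4]{Gupta} also proved that $\limsup_{k\to\infty}(v(k,\lambda)-2k)=2\lfloor 1+\lambda^2/4\rfloor$. We do not reprove this sharper result.

We deduce Theorem \ref{main} from the next proposition, a slightly weakened form of Balla's inequality. Our contribution is its proof, which consists of one sum of squares and a count of the entries in one row of a matrix.

\begin{proposition}\label{tool}
Let $G$ be a $k$-regular graph on $n$ vertices whose second largest eigenvalue is at most $\lambda$, where $\lambda\geq0$. Put $p=k/n$. Then
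$$k(1-p)(1-2p)\leq(\lambda+p)^3.$$
\end{proposition}

\begin{remark}
The closest earlier argument, and the shortest one we know, is that of Balla, R\"aty, Sudakov and Tomon \cite{BRST}, who follow Ihringer \cite[Proposition 1.3]{Ihringer}; see also \cite{RST}. For $p<\frac12$ it gives Proposition \ref{tool} up to a constant factor when $\lambda\geq1$, which would also suffice for Theorem \ref{main}. It compares two estimates for the smallest eigenvalue of $G$. One comes from the Schur product theorem and the spectrum of the entrywise square of a matrix $M$. The other comes from splitting the first two spectral moments of $G$ into positive and negative parts. We take the matrix $M$ from these papers, but need neither estimate, and the smallest eigenvalue does not appear at all.

For strongly regular graphs, summing cubes is the classical way to obtain a Krein condition; see \cite[Theorem 2.3.2]{BCN}. What we observe is that this computation does not require strong regularity, and that it settles Theorem \ref{main} for all large $k$.
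\end{remark}

Section 2 introduces the matrix $M$, and Section 3 contains the proof of Proposition \ref{tool}. Section 4 recalls the lower bound and the Alon--Boppana Theorem, with proofs, so that the proof of Theorem \ref{main} in Section 5 relies only on basic linear algebra. Section 6, which is not needed for Theorem \ref{main}, treats graphs that need not be regular.

\section{Positive semidefinite matrices}

Graphs are finite and simple, and eigenvalues are counted with multiplicity. We write $I$ for the identity matrix, $J$ for the all-ones matrix and $\mathbf 1$ for the all-ones vector.

\begin{lemma}\label{psd}
Let $G$, $\lambda$ and $p$ be as in Proposition \ref{tool}, and let $A$ be the adjacency matrix of $G$. Then $M=\lambda I-A+pJ$ is positive semidefinite.
\end{lemma}

\begin{proof}
We have $M\mathbf 1=\lambda\mathbf 1$. On $\mathbf 1^\perp$ the matrix $M$ acts as $\lambda I-A$, and there all eigenvalues of $A$ are at most $\lambda$.
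\end{proof}

The second lemma is standard.

\begin{lemma}\label{cubes}
Every real positive semidefinite matrix $M$ satisfies $\sum_{x,y}(M_{xy})^3\geq0$.
\end{lemma}

\begin{proof}
Write $M=UU^T$ with $U$ real. Then
\[
\sum_{x,y}\Big(\sum_i U_{xi}U_{yi}\Big)^3=\sum_{i,j,l}\Big(\sum_x U_{xi}U_{xj}U_{xl}\Big)^2\geq0.\qedhere
\]
\end{proof}

\section{Main tool}

\begin{proof}[\bf Proof of Proposition \ref{tool}]
Each row of $M=\lambda I-A+pJ$ consists of one entry $\lambda+p$, of $k$ entries $p-1$, and of fewer than $n-k$ entries $p$. Lemmas \ref{psd} and \ref{cubes} therefore give
$$(\lambda+p)^3\geq k(1-p)^3-(n-k)p^3.$$
As $(n-k)p=k(1-p)$, the right-hand side is $k(1-p)\big((1-p)^2-p^2\big)=k(1-p)(1-2p)$.
\end{proof}

\section{Two known facts on the number $v(k,\lambda)$}

The lower bound comes from the same graph as in \cite{CKNV,YK}.

\begin{lemma}\label{lower}
If $k\geq2$ and $\lambda\geq1$, then $v(k,\lambda)\geq2k+2$.
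\end{lemma}

\begin{proof}
Delete a perfect matching from $K_{k+1,k+1}$. The resulting $k$-regular graph has biadjacency matrix $J-I$, and hence spectrum $\{[k]^1,[1]^k,[-1]^k,[-k]^1\}$. It is connected because the eigenvalue $k$ is simple.
\end{proof}

As in \cite{YK}, finitely many valencies are left to the Alon--Boppana Theorem. For completeness we include a proof, which applies Lemma \ref{psd} to the test vector of Nilli \cite{Nilli}.

\begin{lemma}[Alon--Boppana]\label{AB}
If $k\geq2$ and $0\leq\lambda<2\sqrt{k-1}$, then $v(k,\lambda)$ is finite.
\end{lemma}

\begin{proof}
Put $\delta=2\sqrt{k-1}-\lambda$, $r=\lceil 2k/\delta\rceil$ and $t=1/\sqrt{k-1}$. Let $G$ be as in Proposition \ref{tool}. Let $V_0$ consist of the two ends of an edge, and let $V_i$ be the set of vertices at distance $i$ from $V_0$. Define $f=t^i$ on $V_i$ for $0\leq i<r$, and $f=0$ elsewhere.

A vertex of $V_i$ has at most $k-1$ neighbors in $V_{i+1}$, so $|V_{i+1}|\leq(k-1)|V_i|$. Thus the numbers $m_i=|V_i|t^{2i}$ do not increase, and $\|f\|^2=m_0+\dots+m_{r-1}\geq rm_{r-1}$. Since $f$ changes only along edges between consecutive sets $V_i$, we get
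\begin{align*}
k\|f\|^2-f^TAf&=\sum_{\{x,y\}\in E(G)}(f(x)-f(y))^2\\
&\leq(k-1)(1-t)^2\|f\|^2+(k-1)m_{r-1}\\
&\leq\big(k-2\sqrt{k-1}+k/r\big)\|f\|^2.
\end{align*}
Hence $f^TAf\geq(\lambda+\delta/2)\|f\|^2$. The support of $f$ has at most $2\sum_{i<r}(k-1)^i\leq2k^{r-1}$ vertices. By $f^TMf\geq0$ and the Cauchy--Schwarz inequality,
$$\frac\delta2\|f\|^2\leq\frac kn(\mathbf 1^Tf)^2\leq\frac{2k^r}{n}\|f\|^2,$$
that is, $n\leq4k^r/\delta$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The hypothesis $k>\frac{\lambda^2+4}{4}$ gives $k\geq2$ and $\lambda<2\sqrt{k-1}$. So $2k+2\leq v(k,\lambda)<\infty$ by Lemmas \ref{lower} and \ref{AB}.

Put $c=(2\lambda+1)^3$ and suppose that $k\geq c/2$. Take a $k$-regular graph on $n>2k$ vertices with second largest eigenvalue at most $\lambda$. Then $p=k/n<\frac12$, and Proposition \ref{tool} gives
$$k(1-2p)\leq\frac{(\lambda+p)^3}{1-p}\leq\frac c4.$$
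As $k\geq c/2$, this forces $p\geq\frac14$. Consequently
$$n-2k=\frac{k(1-2p)}{p}\leq c,$$
and so $v(k,\lambda)\leq2k+c$. It remains to let $C_1(\lambda)$ be the maximum of $c$ and the finitely many numbers $v(k,\lambda)-2k$ with $\frac{\lambda^2+4}{4}<k<c/2$.
\end{proof}

\section{Applications}

We close with two consequences of Lemma \ref{cubes} for arbitrary graphs. Let $d_x$ be the degree of a vertex $x$. The \emph{algebraic connectivity} of a graph on at least two vertices is the second smallest eigenvalue of its Laplacian matrix $L=\operatorname{diag}(d_x)-A$.

\begin{theorem}\label{laplace}
Let $G$ be a graph on $n\geq2$ vertices with algebraic connectivity $a$. Put $q=a/n$ and $s_x=d_x-a$. Then
$$(1-q)(1-2q)\sum_x d_x\leq\sum_x s_x(s_x+q)(s_x+2q).$$
\end{theorem}

\begin{proof}
The matrix $L-aI+qJ$ annihilates $\mathbf 1$ and acts as $L-aI$ on $\mathbf 1^\perp$, so it is positive semidefinite. Row $x$ has one entry $s_x+q$, has $d_x$ entries $q-1$, and has all other entries equal to $q$. Subtracting $q^2$ times the row sum, which is zero, we see that the cubes in this row add up to
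$$(s_x+q)\big((s_x+q)^2-q^2\big)-d_x(1-q)\big((1-q)^2-q^2\big).$$
Now sum over $x$ and apply Lemma \ref{cubes}.
\end{proof}

\begin{remark}
If $G$ is $k$-regular with second largest eigenvalue $\lambda$, then $a=k-\lambda$, and Theorem \ref{laplace} reads
$$k(1-q)(1-2q)\leq\lambda(\lambda+q)(\lambda+2q).$$
Balla's inequality \cite{Balla}, as quoted in \cite[Theorem 2.2]{Gupta}, states that for $q<\frac12$
$$2\Big(k-\frac{(k-\lambda)^2}{n}\Big)\leq\frac{\lambda(\lambda+1)(2\lambda+1)}{1-2q}-\lambda(3\lambda+1).$$
Both rearrange to $2(k-\lambda)q^2-3(k+\lambda^2)q+k-\lambda^3\leq0$. So summing cubes recovers Balla's inequality exactly.
\end{remark}

Finally, the bound for large valency survives without regularity.

\begin{theorem}
Let $\lambda\geq1$, and let $G$ be a graph on $n$ vertices with algebraic connectivity $a\geq\frac12(2\lambda+1)^3$ and maximum degree at most $a+\lambda$. Then $n\leq2a+(2\lambda+1)^3$.
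\end{theorem}

\begin{proof}
We may assume that $q=a/n<\frac12$. Then $G$ is not complete, as $K_n$ has $a=n$. Fiedler \cite{Fiedler} showed that the algebraic connectivity of a non-complete graph is at most its minimum degree. Hence $d_x\geq a$ and $0\leq s_x\leq\lambda$ for all $x$, and Theorem \ref{laplace} gives $a(1-q)(1-2q)\leq(\lambda+q)^3$. The two displayed estimates of Section 5, with $a$ and $q$ in place of $k$ and $p$, complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Eigenvalues and expanders, \emph{Combinatorica} 6 (1986), 83--96.

\bibitem{Balla} I. Balla, Equiangular lines via matrix projection, arXiv:2110.15842.

\bibitem{BRST} I. Balla, E. R\"aty, B. Sudakov and I. Tomon, Note on the second eigenvalue of regular graphs, arXiv:2311.07629.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, Berlin, 1989.

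\bibitem{CKNV} S. M. Cioab\u{a}, J. H. Koolen, H. Nozaki and J. R. Vermette, Maximizing the order of a regular graph of given valency and second eigenvalue, \emph{SIAM J. Discrete Math.} 30 (2016), 1509--1525.

\bibitem{Fiedler} M. Fiedler, Algebraic connectivity of graphs, \emph{Czechoslovak Math. J.} 23 (1973), 298--305.

\bibitem{Gupta} V. Gupta, A spectral Moore problem and the Yang--Koolen conjecture, arXiv:2611.00591.

\bibitem{Ihringer} F. Ihringer, Approximately strongly regular graphs, arXiv:2205.05792.

\bibitem{Nilli} A. Nilli, On the second eigenvalue of a graph, \emph{Discrete Math.} 91 (1991), 207--210.

\bibitem{RST} E. R\"aty, B. Sudakov and I. Tomon, Positive discrepancy, MaxCut, and eigenvalues of graphs, arXiv:2311.02070.

\bibitem{YK} J. Y. Yang and J. H. Koolen, On the order of regular graphs with fixed second largest eigenvalue, arXiv:1809.01888.

\end{thebibliography}

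\end{document}
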